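\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hG}{\widehat\Gamma}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{Relatively hyperbolic groups:\\
a short proof of the isoperimetric characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Preliminary remarks}

Relatively hyperbolic groups go back to Gromov \cite{Gr}. Farb \cite{F}
described them by means of the coned--off Cayley graph and the Bounded Coset
Penetration property (BCP), Bowditch \cite{B} by means of actions on fine
hyperbolic graphs, and Osin \cite{O} by means of a linear relative
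isoperimetric inequality. The main theorem of \cite{O} says that, for finitely
generated groups, the last description agrees with the first two. This note
gives a short proof of that theorem starting from the definitions.

The hard implication leads from the isoperimetric inequality to Farb's
conditions. In \cite{O} it rests on surgery of van Kampen diagrams
(Section~2.2 there) and on a long analysis of components of quasi--geodesics
(Section~3.2 there). The shortest route we know in the literature passes
through fine graphs and has the following steps; see \cite{Hru} for a survey.

(I) The linear inequality makes the coned--off graph hyperbolic. This is a
theorem of Gromov, proved in \cite[Theorem III.H.2.9]{BH}.

(II) It also makes this graph fine \cite[Proposition 2.50]{GM}, \cite{MP}.

(III) Fineness and the Morse lemma on the stability of quasi--geodesics give
BCP \cite[Lemma A.5]{Dah}; see also \cite[Section 3]{MW}.

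(IV) To include Bowditch's definition, one shows that hyperbolicity and
fineness survive a change of the graph \cite[Lemma A.4]{Dah},
\cite[Section 2]{MW}.

We replace (I)--(III) by one counting argument, which yields hyperbolicity and
BCP independently of each other. In place of (IV) it is then enough to carry
the isoperimetric inequality from one graph to another. The proof uses no van
Kampen diagrams, no Morse lemma, no quasi--isometry invariance of
hyperbolicity, and none of the results quoted in (I)--(IV). Its only
prerequisites are elementary graph theory and the normal form in free products.

\subsection{Main results}

Throughout, $G$ is a group with a finite generating set $X$ and word metric
$d_X$, and $H_1,\dots,H_m$ are arbitrary subgroups of $G$. The terms in the
following theorem are defined in Sections \ref{s:pres}, \ref{s:farb} and
\ref{s:bow}.

\begin{thm}[{\cite[Theorem 1.5]{O}}]\label{main}
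The following conditions are equivalent.

1) $G$ has a finite presentation relative to $\{H_1,\dots,H_m\}$ with linear
relative Dehn function.

2) The coned--off Cayley graph $\hG(X)$ is hyperbolic and has the BCP
property.

3) $G$ is hyperbolic relative to $\{H_1,\dots,H_m\}$ in the sense of Bowditch.
\end{thm}

The proof also shows that under these conditions each $H_i$ is finitely
generated, and that the BCP constant for $(\lambda,0)$--quasi--geodesics can be
taken linear in $\lambda$. The latter is optimal as soon as some $H_i$ is
infinite.

Here is the idea. Fill a closed path, modulo $2$, with as few cells as
possible. If the path has $O(r)$ edges in the ball of radius $r$ about a vertex
$v$, then only $O(r+1)$ cells meet this ball (Lemma \ref{growth}). When $v$ is
a cone vertex, the case $r=0$ is the BCP property. When $v$ lies on a side of a
geodesic triangle, far from the other sides, the number of such cells has to
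grow quadratically for a long time. So triangles are thin.

Several ingredients are borrowed. Comparing upper and lower bounds for the mass
of a filling in a ball is the method of Kleiner and Lang
\cite[Theorem 5.1]{KL}. Lemma \ref{growth} is a discrete relative of the
density estimates for currents in \cite{KL} and \cite[Sections 3, 5]{GL}. That
a linear homological inequality suffices for hyperbolicity was shown by Gersten
\cite{Ge} and, over any ring, by Kielak and Kropholler \cite{KK}.
Mart\'{\i}nez-Pedroza \cite{MP} deduced fineness from the connectedness of
minimal homological fillings, and Lemma \ref{gallery} is of the same kind.
Lemma \ref{change} adapts the usual proof that Dehn functions are
quasi--isometry invariants \cite{A}. Lemmas \ref{fine} and \ref{dehn} are known
(\cite[Proposition A.1]{Dah} and \cite[Proposition 3.1]{B}), and we include
their short proofs. What appears to be new is the direct derivation of both of
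Farb's conditions from Lemma \ref{growth}.

\section{Relative isoperimetric inequalities}

\subsection{Conventions and notation}

Graphs are connected and have no loops, and every edge has length $1$. The
graph metric is denoted by $d$. Paths are edge paths; a path $p$ has origin
$p_-$, terminus $p_+$ and length $l(p)$. A {\it circuit} is a nontrivial closed
path that repeats no vertex and no edge. A graph is {\it $\delta$--hyperbolic}
if, in every geodesic triangle with corners at vertices, each vertex of a side
is within distance $\delta$ of a vertex of the other two sides. As usual,
allowing corners inside edges would only change the value of $\delta$.

Two paths are {\it homotopic} if they differ by insertions and deletions of
subpaths $ee^{-1}$. Suppose that some closed paths have been designated as
{\it cells}. A {\it conjugate} of a cell $\sigma$ is a path
$t\sigma^{\pm1}t^{-1}$. For a closed path $w$, let $\Area(w)$ be the least
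number of conjugates of cells whose product is homotopic to $w$. It does not
change under cyclic shifts of $w$.

\begin{defn}
A graph with an action of $G$ has {\it property} (LI) if there are a set of
cells, consisting of finitely many $G$--orbits, and a constant $L\ge1$ such that
$\Area(w)\le L\,l(w)$ for every closed path $w$.
\end{defn}

\subsection{Relative presentations and coned--off graphs}\label{s:pres}

Let $Y\subseteq G$ be a finite set which generates $G$ together with the $H_i$,
and put $F=F(Y)\ast H_1\ast\dots\ast H_m$. {\it Words} are taken in the
alphabet $Y^{\pm1}\sqcup H_1\sqcup\dots\sqcup H_m$. A {\it finite relative
presentation} on $Y$ is given by a finite set $\mathcal R$ of words that
normally generates the kernel of the natural map $F\to G$. Its {\it relative
Dehn function is linear} if, for some $L$, each word of length $n$ in this
kernel equals in $F$ a product of at most $Ln$ conjugates of elements of
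$\mathcal R^{\pm1}$. This does not depend on $\mathcal R$, because the relators
of one finite set are products of boundedly many conjugates of the relators of
another and their inverses.

The {\it coned--off Cayley graph} $\hG(Y)$ is built on the set $G$ as follows.
For $g\in G$ and $y\in Y$, join $g$ to $gy$ by a path of length $2$ through a
new vertex. For each $i$ and each coset $gH_i$, add a {\it cone vertex}
$v(gH_i)$ and join it by an edge to every element of the coset. This is Farb's
graph with all lengths doubled and the Cayley edges subdivided. Every edge has
exactly one end in $G$, and the elements of $G$ have finite valence.

\begin{lem}\label{dict}
$G$ has a finite relative presentation on $Y$ with linear relative Dehn
function if and only if $\hG(Y)$ has property {\rm (LI)}.
\end{lem}

\begin{proof}
Reading a word $W$ of length $n$ from $g\in G$ gives a path $p(g,W)$ of length
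$2n$, in which a letter of $H_i$ is read through the cone vertex of the current
$H_i$--coset. The elementary reductions of words in $F$ delete subpaths
$ee^{-1}$. Moreover, reduced words correspond bijectively to reduced paths from
$g$ to elements of $G$. Hence $W\mapsto p(1,W)$ identifies the kernel of
$F\to G$ with the fundamental group of $\hG(Y)$ at $1$. For $R$ in the kernel,
the conjugates of $R^{\pm1}$ in $F$ correspond to the conjugates, based at $1$,
of the translates $p(g,R)$, $g\in G$.

Up to translation, cyclic shift and homotopy, each closed path $w$ is $p(1,W)$
for a word $W$ of length at most $l(w)/2$. So a finite set of relators gives
finitely many orbits of cells and conversely, and the two ways of counting
factors agree.
\end{proof}

\subsection{Change of the graph}

\begin{defn}\label{adm}
A graph on which $G$ acts without inversions is {\it admissible} if

(a) there are finitely many orbits of edges, and edge stabilizers are finite;

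(b) the vertices with infinite stabilizers form a $G$--set isomorphic to the
disjoint union of the sets $G/H_i$ over all $i$ with $H_i$ infinite.
\end{defn}

Every graph $\hG(Y)$ is admissible. The next lemma takes care of both the
choice of generators in condition 1) and the choice of a graph in condition 3).

\begin{lem}\label{change}
If one admissible graph has property {\rm (LI)}, then all of them do.
\end{lem}

\begin{proof}
Call a map $\alpha$ between $G$--sets {\it almost equivariant} if the set
$\{g^{-1}\alpha(gs)\mid g\in G\}$ is finite for each $s$. Such maps are closed
under composition and send each orbit into finitely many orbits. Let $S$ be a
$G$--set with finite stabilizers. Choose a representative in each orbit, and
let $g_s\in G$ take the representative of $Gs$ to $s$. The map $s\mapsto g_s$
is almost equivariant, and we obtain the following.

\begin{itemize}
\item[$(\ast)$] If $\alpha,\beta$ are almost equivariant maps from $S$ to the
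vertices of a $G$--graph, then $\alpha(s)$ can be joined to $\beta(s)$ by a
path depending almost equivariantly on $s$.
\end{itemize}
Indeed, fix a path $\pi(u,u')$ from $u$ to $u'$ for every pair of vertices, and
take $g_s\,\pi(g_s^{-1}\alpha(s),g_s^{-1}\beta(s))$. The arguments of $\pi$
take only finitely many values as $s$ runs over an orbit.

Now let $K$ and $K'$ be admissible, and let $K$ have (LI) with constant $L$. By
(b), there is an equivariant bijection from the vertices of $K$ with infinite
stabilizers to those of $K'$. Extend it to an almost equivariant map $\phi$ on
all vertices of $K$ by setting $\phi(u)=g_uo$ on the remaining ones, where $o$
is a fixed vertex of $K'$. Orient the edges of $K$ invariantly, and use
$(\ast)$ to send each edge $e$ to a path from $\phi(e_-)$ to $\phi(e_+)$. This
defines an almost equivariant map $\phi$ on paths that respects products,
inverses and homotopy. The inverse bijection gives a similar map $\psi$ from
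$K'$ to $K$. Put $\theta=\phi\psi$. Join each vertex $u$ of $K'$ to $\theta(u)$
by a path $t_u$, trivial if $u$ has infinite stabilizer and given by $(\ast)$
otherwise.

As cells of $K'$ take all translates of the closed paths
$$
\phi(\sigma)\qquad\text{and}\qquad e\,t_{e_+}\theta(e)^{-1}t_{e_-}^{-1},
$$
where $\sigma$ is a cell of $K$ and $e$ is an oriented edge of $K'$. By almost
equivariance they form finitely many orbits, and the lengths $l(\psi(e))$ are
bounded by some $N$. Let $w$ be a closed path of length $n$ based at a vertex
$u$ of $K'$. Then $\Area(\psi(w))\le LNn$, and applying $\phi$ gives
$\Area(\theta(w))\le LNn$. The path $w$ is homotopic to a product of $n$
conjugates of cells of the second kind, followed by $t_u\theta(w)t_u^{-1}$.
Thus $\Area(w)\le (LN+1)n$.
\end{proof}

\section{Geometry of minimal fillings}\label{s:fill}

\subsection{Counting cells in a ball}

In this section $K$ is a graph with property (LI), $L$ is the corresponding
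constant, and $M\ge1$ is an integer bounding the lengths of the cells. We put
$$
C=M+LM^2.
$$

Sets of edges are added modulo $2$. A finite set of edges is {\it even} if
every vertex is incident to an even number of its members. For a closed path
$w$, the set $[w]$ of edges traversed by $w$ an odd number of times is even. An
edge {\it lies in} a set of vertices $B$ if both of its ends do, and it
{\it leaves} $B$ if exactly one end does. An even set contains an even number
of edges leaving $B$.

For a finite set $\mu$ of cells, put $\partial\mu=\sum_{\sigma\in\mu}[\sigma]$,
and call $\mu$ a {\it filling} of $\partial\mu$. An even set $z$ is a disjoint
union of circuits, and $[w]$ is unchanged by homotopy and conjugation.
Therefore (LI) provides a filling of $z$ with at most $L|z|$ cells. A filling
$\mu$ of $z$ is {\it minimal} if it has the least possible number of cells. In
that case
\begin{equation}\label{sub}
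|\nu|\le L\,|\partial\nu|\qquad\text{for every }\nu\subseteq\mu,
\end{equation}
since otherwise $\nu$ could be exchanged for a smaller filling of
$\partial\nu$.

Given a vertex $v$ and an integer $r\ge0$, we write $B_r$ for the set of
vertices at distance at most $r$ from $v$.

\begin{lem}\label{growth}
Let $\kappa>0$, and let $z$ be an even set with at most $\kappa r$ edges in
$B_r$ for every $r\ge1$. Let $A(r)$ be the number of cells of a minimal filling
$\mu$ of $z$ that meet $B_r$. Then
$$
A(r)\le\kappa L(r+C)\qquad\text{for all } r\ge0.
$$
\end{lem}

\begin{proof}
The function $A$ is bounded, so $A(r)-\kappa Lr$ attains its maximum at some
$r=s$. It suffices to prove the inequality for $r=s$. By maximality,
$$
A(s+M)-A(s)\le\kappa LM .
$$
Let $\nu\subseteq\mu$ consist of the cells that meet $B_s$. Every edge of
$\partial\nu$ lies in $B_{s+M}$. Since
$\partial\nu=z+\partial(\mu\setminus\nu)$, such an edge belongs either to $z$
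or to one of the $A(s+M)-A(s)$ cells of $\mu$ that meet $B_{s+M}$ but not
$B_s$. Hence
$$
|\partial\nu|\le\kappa(s+M)+\kappa LM\cdot M=\kappa(s+C),
$$
and (\ref{sub}) gives $A(s)=|\nu|\le\kappa L(s+C)$.
\end{proof}

The lower bounds come from a parity argument.

\begin{lem}\label{gallery}
Let $\mu$ be a filling of $z$, and suppose that exactly two edges $e,e'$ of $z$
leave a set of vertices $B$. Then there are edges $e=e_0,e_1,\dots,e_k=e'$
leaving $B$ and distinct cells $\sigma_1,\dots,\sigma_k\in\mu$ such that
$e_{j-1},e_j\in[\sigma_j]$ for all $j$.
\end{lem}

\begin{proof}
Let $E$ consist of $e$ and all edges that can be reached from $e$ by such a
sequence, with repeated cells allowed. For $\sigma\in\mu$, the set $[\sigma]$
contains an even number of edges leaving $B$, and either all or none of them
are in $E$. Hence $z$ contains an even number of edges of $E$, and so
$e'\in E$. In a shortest sequence from $e$ to $e'$ the cells are distinct.
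\end{proof}

\subsection{Geodesic triangles}

\begin{prop}\label{hyp}
The graph $K$ is hyperbolic.
\end{prop}

\begin{proof}
Let $pqt$ be a geodesic triangle, and let $v$ be a vertex of $p$ at distance
$R$ from $q\cup t$. Take a minimal filling $\mu$ of $z=[pqt]$. A geodesic has
at most $2r$ edges in $B_r$, so Lemma \ref{growth} applies with $\kappa=6$.

Let $0\le r<R$. The sides $q$ and $t$ miss $B_r$, and so do the endpoints of
$p$. Thus exactly two edges of $z$ leave $B_r$. They lie on $p$, on either side
of $v$, and their ends in $B_r$ are at distance $2r$ from each other. Cells
have diameter at most $M$, so by Lemma \ref{gallery} at least $2r/M$ cells of
$\mu$ contain an edge leaving $B_r$. All these cells meet $B_R$. An edge leaves
$B_r$ for at most one $r$, so each cell is counted for at most $M$ values of
$r$. Therefore
$$
\frac{R(R-1)}{M^2}=\frac1M\sum_{r=0}^{R-1}\frac{2r}{M}\le A(R)\le 6L(R+C).
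$$
This bounds $R$ in terms of $L$ and $M$.
\end{proof}

\subsection{Closed paths through a cone vertex}

Suppose now that $K=\hG(X)$. The cells form finitely many orbits, so there is
$D\ge1$ such that any two elements of $G$ lying on one cell are within
$X$--distance $D$ of each other.

\begin{prop}\label{cone}
Let $w$ be a closed path that passes exactly once through a cone vertex $v$,
and let $f,g\in G$ be the neighbors of $v$ on $w$. Suppose that at most
$\kappa r$ edges of $w$ lie in $B_r$ for every $r\ge1$. Then there are elements
$f=f_0,f_1,\dots,f_k=g$ of the coset corresponding to $v$ such that
$d_X(f_{j-1},f_j)\le D$ and $k\le\kappa LC$. In particular,
$$
d_X(f,g)\le\kappa LCD.
$$
\end{prop}

\begin{proof}
We may assume $f\ne g$. Then exactly two edges of $[w]$ leave $B_0=\{v\}$.
Apply Lemma \ref{gallery} to a minimal filling of $[w]$, and let $f_j$ be the
end of $e_j$ other than $v$. Both $f_{j-1}$ and $f_j$ lie on $\sigma_j$. The
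cells $\sigma_j$ are distinct and pass through $v$, so
$k\le A(0)\le\kappa LC$ by Lemma \ref{growth}.
\end{proof}

\begin{cor}\label{fg}
Each $H_i$ is generated by its elements of $X$--length at most $D$.
\end{cor}

\begin{proof}
Given $h\in H_i$, go from $1$ to $h$ through $v(H_i)$ and return along a path
without cone vertices. Apply Proposition \ref{cone} to this closed path $w$
with $\kappa=l(w)$. Then $h$ is the product of the elements
$f_{j-1}^{-1}f_j\in H_i$.
\end{proof}

\section{Equivalent definitions of relative hyperbolicity}

\subsection{The definition of Farb}\label{s:farb}

A path $p$ in $\hG(X)$ is a {\it $(\lambda,c)$--quasi--geodesic} if
$l(s)\le\lambda\,d(s_-,s_+)+c$ for each of its subpaths $s$. Let the endpoints
of $p$ lie in $G$. We say that $p$ {\it penetrates} a coset if it passes
through the corresponding cone vertex. The vertices just before and just after
the cone vertex are the {\it entering} and {\it exiting} vertices. The path is
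{\it without backtracking} if it does not come back to a coset that it has
penetrated and left. Coming back may be understood as revisiting the cone
vertex, or as visiting any element of the coset. The proofs below are valid
under either reading.

\begin{defn}\label{bcpdef}
The graph $\hG(X)$ has the {\it BCP property} if for each $\lambda\ge1$ there
is a number $a(\lambda)$ such that the following holds. Let $p,q$ be
$(\lambda,0)$--quasi--geodesics without backtracking, with endpoints in $G$,
such that $p_-=q_-$ and $d_X(p_+,q_+)\le1$.

(i) For a coset penetrated by $p$ but not by $q$, the entering and exiting
vertices of $p$ are within $X$--distance $a(\lambda)$ of each other.

(ii) For a coset penetrated by both paths, the two entering vertices are within
$X$--distance $a(\lambda)$ of each other, and so are the two exiting vertices.
\end{defn}

\begin{prop}\label{bcp}
If $\hG(X)$ has property {\rm (LI)}, then it has the BCP property with
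$a(\lambda)=6\lambda LCD$, where $L,C,D$ are the constants of Section
\ref{s:fill}.
\end{prop}

\begin{proof}
Let $p,q$ be as in Definition \ref{bcpdef}, and let $v$ be the cone vertex of
the coset in question. Each path passes through $v$ at most once. Join $p_+$ to
$q_+$ by a path $t$ of length at most $2$ without cone vertices. The part of
$p$ between its first and last vertices in $B_r$ has length at most
$2\lambda r$, and likewise for $q$. So for $r\ge1$ the paths $p,q,t$ together
have at most $4\lambda r+2\le6\lambda r$ edges in $B_r$.

For (i), apply Proposition \ref{cone} to $ptq^{-1}$. For (ii), cut the paths at
$v$ as $p=p_1p_2$ and $q=q_1q_2$, and apply it to $p_1q_1^{-1}$ and to
$p_2tq_2^{-1}$.
\end{proof}

\begin{rem}
The same proof, with $\kappa=4\lambda+2c+4k$, covers
$(\lambda,c)$--quasi--geodesics without backtracking whose respective endpoints
are within $X$--distance $k$; compare \cite[Theorem 3.23]{O}. Linear dependence
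on $\lambda$ is optimal if some $H_i$ is infinite. Indeed, a Cayley geodesic
from $1$ to $h\in H_i\setminus\{1\}$ is a $(2|h|_X,0)$--quasi--geodesic in
$\hG(X)$. Comparing it with the path through $v(H_i)$ gives
$a(2|h|_X)\ge|h|_X$.
\end{rem}

\subsection{The definition of Bowditch}\label{s:bow}

\begin{defn}\label{bowdef}
A graph is {\it fine} if each edge lies on only finitely many circuits of any
given length. The group $G$ is hyperbolic relative to $\{H_1,\dots,H_m\}$
{\it in the sense of Bowditch} if there is a fine hyperbolic admissible graph.
\end{defn}

\begin{rem}
This is the combinatorial definition from \cite{B}, which is
\cite[Definition 6.2]{O}. We comment on the differences in wording.

Inversions, if present, are removed by subdividing the edges. Bowditch asks the
$H_i$ to be finitely generated; by Theorem \ref{main} and Corollary \ref{fg}
this is automatic. Condition (b) of Definition \ref{adm} is usually phrased by
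saying that the infinite $H_i$ represent the conjugacy classes of infinite
vertex stabilizers. For fine graphs this is the same condition, because an
infinite subgroup fixes at most one vertex. (If it fixed both ends of a
nontrivial embedded path $p$, the translates of $p$ would begin with infinitely
many different edges. Together with $p$ they would give infinitely many
circuits of length at most $2l(p)$ through the first edge of $p$.)

Bowditch also has a dynamical definition. For infinite finitely generated
$H_i$, he proves that Definition \ref{bowdef} holds if and only if $G$ acts
properly discontinuously by isometries on a proper hyperbolic geodesic space,
the action on the boundary is geometrically finite, and the $H_i$ represent the
conjugacy classes of maximal parabolic subgroups \cite[Theorem 7.10]{B}. As in
\cite{O}, we only quote this agreement between his two definitions. It is not
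used in any proof here.
\end{rem}

\begin{lem}\label{fine}
If $\hG(X)$ has the BCP property, then it is fine.
\end{lem}

\begin{proof}
Suppose that a circuit of length $n$ passes through a cone vertex $v$, with
neighbors $f$ and $g$. Let $p$ be the geodesic $f,v,g$, and let $q$ be a
shortest path from $f$ to $g$ that avoids $v$. Then $q$ is embedded and
$l(q)\le n$, so $q$ is an $(n,0)$--quasi--geodesic. By minimality, $q$ contains
no elements of a coset that it penetrates other than the entering and exiting
vertices. So $q$ is without backtracking, and (i) gives $d_X(f,g)\le a(n)$.

Thus successive elements of $G$ on any circuit of length $n$ are within
$X$--distance $\max\{1,a(n)\}$ of each other. The circuits of length $n$
through a given edge therefore visit only a finite set of elements of $G$.
These elements have finite valence, and every edge has an end in $G$, so there
are finitely many such circuits.
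\end{proof}

\begin{lem}\label{dehn}
A fine hyperbolic admissible graph has property {\rm (LI)}.
\end{lem}

\begin{proof}
Let the graph be $\delta$--hyperbolic. Fix an integer $k>2\delta$, put $N=4k$,
and take as cells all circuits of length at most $N$. By fineness and (a), they
form finitely many orbits. Cutting at repeated vertices shows that
$\Area(w)\le l(w)$ whenever $l(w)\le N$. We prove by induction on $l(w)$ that
$\Area(w)\le N\,l(w)$ for all closed paths $w$.

Let $l(w)>N$. Fix a vertex $o$, and let $v$ be a vertex of $w$ farthest from
$o$. After a cyclic shift, $w=sw'$, where $s$ has length $2k$ and midpoint $v$.
If $s$ were geodesic, $v$ would be within $\delta$ of a vertex $y$ on a
geodesic from $o$ to an endpoint $u$ of $s$. Then $d(y,u)\ge k-\delta$, and
$$
d(o,v)\le d(o,y)+\delta\le d(o,u)-k+2\delta<d(o,u),
$$
contrary to the choice of $v$. So there is a shorter path $t$ with the same
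endpoints as $s$. Now $w$ is homotopic to $(st^{-1})(tw')$, where
$l(st^{-1})<N$ and $l(tw')<l(w)$. Hence $\Area(w)\le N+N(l(w)-1)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
$1)\Rightarrow2)$. Let the presentation be on the set $Y$. By Lemma \ref{dict}
the graph $\hG(Y)$ has property (LI), and by Lemma \ref{change} so does
$\hG(X)$. Propositions \ref{hyp} and \ref{bcp} give hyperbolicity and BCP.

$2)\Rightarrow3)$. The graph $\hG(X)$ is admissible and hyperbolic, and it is
fine by Lemma \ref{fine}.

$3)\Rightarrow1)$. By Lemma \ref{dehn} some admissible graph has property (LI).
By Lemma \ref{change} so does $\hG(X)$, and Lemma \ref{dict} gives the required
presentation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
J.M. Alonso, {\it In\'egalit\'es isop\'erim\'etriques et quasi-isom\'etries},
C. R. Acad. Sci. Paris S\'er. I Math., {\bf 311} (1990), 761--764.

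\bibitem{B}
B.H. Bowditch, {\it Relatively hyperbolic groups}, Internat. J. Algebra
Comput., {\bf 22} (2012), 1250016.

\bibitem{BH}
M.R. Bridson, A. Haefliger, Metric spaces of non-positive curvature, Springer,
1999.

\bibitem{Dah}
F. Dahmani, Les groupes relativement hyperboliques et leurs bords, PhD thesis,
Strasbourg, 2003.

\bibitem{F}
B. Farb, {\it Relatively hyperbolic groups}, Geom. Funct. Anal., {\bf 8}
(1998), 810--840.

\bibitem{Ge}
S.M. Gersten, {\it Subgroups of word hyperbolic groups in dimension 2},
J. London Math. Soc., {\bf 54} (1996), 261--283.

\bibitem{GL}
T. Goldhirsch, U. Lang, {\it Characterizations of higher rank hyperbolicity},
arXiv:2112.15565.

\bibitem{Gr}
M. Gromov, {\it Hyperbolic groups}, Essays in Group Theory, MSRI Publ. 8,
Springer, 1987, 75--263.

\bibitem{GM}
D. Groves, J.F. Manning, {\it Dehn filling in relatively hyperbolic groups},
Israel J. Math., {\bf 168} (2008), 317--429.

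\bibitem{Hru}
G.C. Hruska, {\it Relative hyperbolicity and relative quasiconvexity for
countable groups}, Algebr. Geom. Topol., {\bf 10} (2010), 1807--1856.

\bibitem{KK}
D. Kielak, P. Kropholler, {\it Isoperimetric inequalities for Poincar\'e
duality groups}, Proc. Amer. Math. Soc., {\bf 149} (2021); arXiv:2008.07812.

\bibitem{KL}
B. Kleiner, U. Lang, {\it Higher rank hyperbolicity}, Invent. Math., {\bf 221}
(2020); arXiv:1810.12994.

\bibitem{MP}
E. Mart\'{\i}nez-Pedroza, {\it A note on fine graphs and homological
isoperimetric inequalities}, Canad. Math. Bull., {\bf 59} (2016);
arXiv:1501.01259.

\bibitem{MW}
E. Mart\'{\i}nez-Pedroza, D.T. Wise, {\it Relative quasiconvexity using fine
hyperbolic graphs}, Algebr. Geom. Topol., {\bf 11} (2011); arXiv:1009.3532.

\bibitem{O}
D.V. Osin, {\it Relatively hyperbolic groups: intrinsic geometry, algebraic
properties, and algorithmic problems}, Mem. Amer. Math. Soc., {\bf 179} (2006),
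no. 843; arXiv:math/0404040.

\end{thebibliography}

\end{document}
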